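# A Footprint Dichotomy for Temporal Connected Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study on which footprints a maximum temporal connected component (tcc) can be computed in polynomial time when the time labels are unrestricted. We consider open tccs (openTCC), whose paths may leave the component, and closed tccs (closedTCC), whose paths may not. Earlier algorithms cover forests and undirected graphs of bounded vertex cover number, but not even cycles.

The *branching* of a footprint is the largest number of edges in one block that touch a vertex of degree at least three. Consider a class of bounded branching that is closed under topological minors. We prove that closedTCC is polynomial-time solvable on it, and that openTCC is polynomial-time solvable if the class excludes a theta graph and NP-hard otherwise. On the subdivisions of a fixed graph, openTCC is therefore tractable exactly for cacti, unless P = NP.

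With vertex weights, we classify all classes closed under topological minors and subdivisions. Assuming FPT ≠ W[1], closedTCC is tractable exactly on the classes of bounded branching, and openTCC exactly on the classes of cacti of bounded branching. All results hold for directed and undirected graphs, under strict and non-strict reachability.

## 1 Introduction

In a temporal graph, edges are available only at given times, and paths must use them in chronological order. Reachability is then not transitive, so sets of mutually reachable vertices can overlap. Bhadra and Ferreira [1] introduced open and closed temporal connected components and showed that finding a largest one is NP-hard.

A natural response is to restrict the *footprint*, the static graph formed by all edges. Jarry and Lotker [11] solved both problems on undirected trees. Deligkas, Döring, Eiben, Goldsmith, Skretas, and Tennigkeit [6] extended this to directed forests and gave XP algorithms for undirected graphs parameterized by vertex cover number. They also proved NP-hardness at treewidth two, and asked for the largest graph classes on which the problems remain tractable.

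These results leave a wide gap. The tractable footprints have no long cycles, while the hard ones have many cycles through common vertices. A network made of a few long lines falls on neither side. We therefore ask: **Which footprints admit a polynomial-time algorithm for every temporal labeling?**

### Overview of Our Results

A *branch vertex* is a vertex of degree at least three. The *branching* $\beta(G)$ is the largest number of edges in one block of $G$ that are incident with a branch vertex of $G$. It is bounded on forests and on the subdivisions of any fixed graph. A *theta graph* consists of two vertices joined by three internally disjoint paths. We write $\Theta_\ell$ for the theta graph with $\ell$ inner vertices on each path. A *cactus* is a graph without a theta subgraph. The problems are unweighted unless we say otherwise.

We first show that three paths suffice for hardness.

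**Result 1.** *openTCC is NP-hard when the footprint is a theta graph. closedTCC is NP-hard when the footprint is a theta graph with leaves attached.*

These footprints have feedback edge number two and feedback vertex number one. The parameterization by feedback edge number and the undirected case of feedback vertex number one were left open in [6].

Our main algorithm shows that, for bounded branching, long theta graphs are the only obstruction.

**Result 2.** *Weighted openTCC is in XP parameterized by $\beta+\ell$ on footprints without a $\Theta_\ell$ minor. Weighted closedTCC is in XP parameterized by $\beta$ on all footprints.*

This covers forests, cycles, and cycles with a fixed number of non-crossing chords. Together, the two results give a dichotomy.

**Result 3.** *Let $\mathcal C$ be a class of bounded branching that is closed under topological minors. Then openTCC on $\mathcal C$ is polynomial-time solvable if some theta graph is not in $\mathcal C$, and NP-hard otherwise. On the subdivisions of a fixed graph $H$, it is polynomial-time solvable if $H$ is a cactus, and NP-hard otherwise.*

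With vertex weights given in binary, the bound on the branching is necessary. A *sun* is a cycle with at most one leaf attached to each vertex.

**Result 4.** *Unless FPT = W[1], neither weighted problem is polynomial-time solvable on suns. Both are W[1]-hard parameterized by $\beta$ on footprints with a single cycle.*

This completes the weighted classification for all classes in which the lengths of lines play no role.

**Result 5.** *Assume FPT ≠ W[1], and let $\mathcal C$ be closed under topological minors and subdivisions. Weighted closedTCC is polynomial-time solvable on $\mathcal C$ if and only if $\mathcal C$ has bounded branching. Weighted openTCC is polynomial-time solvable on $\mathcal C$ if and only if $\mathcal C$ has bounded branching and consists of cacti.*

Result 4 uses large weights. We do not settle the unweighted problems on suns.

### Related Work

Costa, Lopes, Marino, and Silva [5] studied tccs parameterized by lifetime and component size. Casteigts, Morawietz, and Wolf [3] studied the distance to transitivity. Casteigts, Komusiewicz, and Morawietz [2] proved that finding any nontrivial closed tcc is NP-hard. The FPT algorithms of [6] combine treewidth with a restriction on the labeling. In contrast to Result 1, counting temporal paths is FPT parameterized by feedback edge number [8]. Meeks [12] surveys structural parameters for temporal graphs.

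Our algorithm builds on an idea of Conforti, Fiorini, Huynh, Joret, and Weltge [4]. They optimize independent sets in embedded graphs by minimizing the slack of the edge inequalities over unbounded integer vectors, using walks in the dual graph. This approach is developed further in [10, 13]. Our auxiliary graphs have unbounded genus, so we need a substitute for the dual graph. Our dynamic programs over blocks extend the one in [11]. The use of Directed Cut and of early and late auxiliary edges follows [6].

## 2 Technical Overview

Two vertices *conflict* if one of them does not reach the other. Open tccs are the maximal independent sets of the conflict graph.

**Algorithms via bands.** Between two long lines, the conflicts essentially form a monotone band in the adjacency matrix. If a stretch of one line has bands to two other lines, the temporal paths bounding them form a theta minor. Without such a minor, we can guess a bounded number of vertices so that every remaining vertex is a source in at most one band and a sink in at most one band. The conflict graph can still have large treewidth and many disjoint odd cycles. However, each boundary of a chosen interval now interacts with just two bands. These interactions form paths and cycles, which we optimize by a shortest-path computation.

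**Hardness via three lines.** On a theta graph, two lines carry a truth assignment back and forth. The third line holds vertices that test pairs of truth values.

**Hardness via spirals.** A sun can encode a planar system of monotone constraints on an annulus, in which going around the hole reverses the order. We add variables one at a time, each along a spiral through the whole system built so far. Crossing the spiral creates unwanted cost terms. Consecutive turns have opposite orientations, so these terms cancel.

## 3 Conclusion and Outlook

For bounded branching, a single family of obstructions determines the complexity of open components. With weights, branching and theta graphs determine the complexity of both problems on all classes closed under topological minors and subdivisions.

Two questions remain. Are the unweighted problems polynomial-time solvable on suns? Our reduction multiplies the weights by a polynomial factor for each encoded variable, so it does not exclude this. What is the classification for minor-closed classes of unbounded branching that are not closed under subdivision? The vertex cover algorithms of [6] show that further tractable cases exist there.

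## 4 Preliminaries

A *temporal graph* $\mathcal G=(V,E,\lambda)$ is a directed or undirected graph in which every edge has a nonempty finite set of positive integer labels. Its *footprint* $G$ is the underlying simple undirected graph. Let $n=|V|$, and let $M$ be the total number of labels. A *temporal path* is a path with non-decreasing labels, or increasing labels in the strict setting. We write $x\leadsto y$ if there is a temporal path from $x$ to $y$.

A set is *temporally connected* if no two of its vertices conflict. It is *closed* if it is temporally connected in the temporal graph it induces. Open and closed tccs are the inclusion-maximal sets with these properties. The weighted problems maximize a nonnegative integer weight $w$. Replacing $w$ by $(n+1)w+1$ makes every optimal set inclusion-maximal, so we may ignore maximality. Running times omit polynomial factors in the input length.

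We use three elementary facts. A temporal walk contains a temporal path with the same ends. Its subwalks are temporal. If two temporal paths meet, one that arrives no later than the other can be continued along the other.

We describe constructions as sequences of *trips*. A trip is a directed path whose arcs receive consecutive labels, and it ends before the next trip starts. All labels are distinct, so strict and non-strict reachability coincide. It suffices to prove hardness for undirected graphs: replacing an edge with label $t$ by opposite arcs with labels $2t$ and $2t+1$ preserves reachability inside every vertex set.

**Lemma 1 (Removing directions).** *Take a directed temporal graph with $M$ distinct labels. Subdivide each footprint edge into more than $M$ edges. Replace the temporal arcs, in chronological order, by trips along their subdivided edges, and forget the directions. Reachability between the original vertices is unchanged. An edge to a leaf may stay undivided if it carries just one arc out of the leaf and one later arc into it.*

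*Proof.* Every original temporal path survives. Conversely, a temporal path crossing a subdivided edge uses more than $M$ edges. Two consecutive ones therefore belong to the same trip, and this trip runs in the direction of the crossing. Choosing one such trip for every crossing gives an original temporal path. An edge to a leaf can only be first or last on a path. There we may use its earlier or its later label, respectively. ∎

**Lemma 2 (Auxiliary connectivity).** *Let $\mathcal G$ be connected and undirected, with distinct labels. Let $T$ be an independent set such that $G-T$ is connected and no temporal path between two vertices of $T$ has an inner vertex in $T$. We can add labels so that both problems have optimum $w(V\setminus T)+\omega$, where $\omega$ is the maximum weight of a temporally connected subset of $T$ in $\mathcal G$.*

*Proof.* Before all existing labels, sweep a spanning tree of $G-T$ towards its root and then away from it. Repeat this after all existing labels. Each vertex of $V\setminus T$ is now mutually reachable with every vertex, along paths without inner vertices in $T$. No path between two vertices of $T$ can use a new label. Hence adding $V\setminus T$ to any temporally connected subset of $T$ gives a closed set, and no temporally connected set does better. ∎

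## 5 Hardness for Theta Footprints

We reduce from Directed Cut. Given a loopless digraph on $[r]$ with arcs $e_t=(i_t,j_t)$ for $t\in[m]$, and an integer $\kappa\ge1$, the problem asks for a set $S\subseteq[r]$ with at least $\kappa$ outgoing arcs. It is NP-hard because it contains Max Cut.

**Theorem 3.** *openTCC is NP-hard on theta footprints, and closedTCC is NP-hard on theta footprints with leaves attached.*

**Intuition.** Every terminal $x$ has a position $z(x)$ and a target $\tau(x)$. Through one pole of the theta graph it reaches the positions above its target, and through the other pole those below it.

**Lemma 4.** *Let $X_1,X_2,X_3$ be nonempty lists of terminals. Suppose that along each list $z$ strictly decreases and $\tau$ strictly increases, and that $|z(y)-\tau(x)|\ne2$ for all $x,y$. We can construct a directed temporal theta graph in which $x\not\leadsto y$ exactly when $x,y$ are in different lists and $|z(y)-\tau(x)|<2$.*

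*Proof.* For each list $x_1,\dots,x_h$, create a path
$$a,\ p_1,\dots,p_h,\ x_1,\dots,x_h,\ q_1,\dots,q_h,\ b,$$
where $a$ and $b$ are shared. The trips come in three phases.

1. On each path, run $x_k\to p_k$ for increasing $k$, and $x_k\to q_k$ for decreasing $k$.
2. Give $p_k\to a$ priority $\tau(x_k)+2$, and give $a\to p_k$ priority $z(x_k)$. Run these trips, over all three paths, in increasing order of priority. Then do the same at $b$, with priorities $2-\tau(x_k)$ for $q_k\to b$ and $-z(x_k)$ for $b\to q_k$.
3. On each path, run $p_k\to x_k$ for decreasing $k$, and $q_k\to x_k$ for increasing $k$.

Terminals on the same path reach each other in Phase 1. No temporal path runs from $a$ to $b$, because the arc $(a,p_1)$ occurs only in Phase 2 and $(x_h,q_1)$ only in Phase 1. The same holds from $b$ to $a$.

Moving towards $a$ in Phase 1, terminal $x_k$ can use only trips of index at least $k$, so it gets no further than $p_k$. In Phase 2 it must leave $p_k$ on a trip of index at least $k$. Its earliest arrival at $a$ is therefore by the trip of priority $\tau(x_k)+2$. By the time-reversed argument, the latest departure from $a$ to $x_k$ is the trip of priority $z(x_k)$. The situation at $b$ is symmetric.

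Thus, for terminals on different paths, $x\leadsto y$ holds exactly when $\tau(x)+2<z(y)$ or $2-\tau(x)<-z(y)$. ∎

**Construction.** Put $\pi(k,i)=(-1)^k\big(4(r+1)k+4i\big)$. Create the following terminals.

- For $k\in[2m]$ and $i\in[r]$, the terminal $v_{k,i}$ has $z=\pi(k,i)$ and $\tau=\pi(k+1,i)$. It belongs to $X_1$ for even $k$ and to $X_2$ for odd $k$.
- For $t\in[m]$, the terminal $u_t\in X_3$ has $z=\pi(2t,i_t)+1$ and $\tau=\pi(2(m+1-t),j_t)$.

In each list, sorting by decreasing $z$ makes $\tau$ increase. Moreover, $\tau\equiv0$ and $z\equiv0$ or $1\pmod4$, so Lemma 4 applies.

The conflict graph on the terminals consists of a path $v_{1,i},\dots,v_{2m,i}$ for each $i$, called a *wire*, and the edges from $u_t$ to $v_{2t-1,i_t}$ and to $v_{2(m+1-t),j_t}$. Give each $u_t$ weight one. Give each wire vertex weight $m+1$ times its degree in its wire. Let $W=r(2m-1)(m+1)$.

*Proof of Theorem 3.* We first show that a cut with $\kappa$ arcs exists exactly when the terminals contain a temporally connected set of weight at least $W+\kappa$.

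$(\Rightarrow)$ Given $S$, take the even vertices of the wires in $S$ and the odd vertices of the other wires. They have weight $W$. We can add $u_t$ whenever $i_t\in S$ and $j_t\notin S$.

$(\Leftarrow)$ A set that leaves a wire edge uncovered has weight at most $W-(m+1)+m<W$. Hence the set takes all even or all odd vertices of each wire. Let $S$ consist of the wires of the first kind. Every chosen $u_t$ is an arc leaving $S$.

It remains to remove directions and weights. Apply Lemma 1, and let $L$ be the number of non-terminals.

For openTCC, replace each terminal $x$ by a path of $(L+1)w(x)$ vertices, attaching its two edges to the two ends. Sweep these paths forth and back before and after every old label. Each path then acts as a single vertex. The non-terminals together count less than one unit of weight, so the target size is $(L+1)(W+\kappa)$.

For closedTCC, instead attach $w(x)$ leaves to each terminal $x$. Give each leaf edge one label before and one after all old labels. Apply Lemma 2 with $T$ the set of leaves. ∎

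We also need the following variant of the comparison construction in [6].

**Lemma 5.** *closedTCC is NP-hard on subdivisions of the graphs $K_{2,t}$.*

*Proof.* For each arc $e$ create a path $a,p_e,x_e,q_e,b$. For $i=1,\dots,r$, schedule first the arcs $(a,p_e)$ with $\operatorname{tail}(e)=i$ and then the arcs $(p_e,a)$ with $\operatorname{head}(e)=i$. Do the same at $b$ for $i=r,\dots,1$. Apply Lemma 1 to these arcs. Give both edges at $x_e$ one label before and one after all these trips. Add one further $a$–$b$ path of length two, whose labels precede all others.

A path from $x_e$ enters another vertex $x_f$ with a late label and cannot continue to a third. It exists exactly when $\operatorname{head}(e)<\operatorname{tail}(f)$ or $\operatorname{head}(e)>\operatorname{tail}(f)$. Thus the temporally connected subsets of $T=\{x_e\}$ correspond to the subsets of directed cuts. Apply Lemma 2. ∎

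## 6 XP Algorithms for Bounded Branching

**Theorem 6.** *Let $\beta\geq1$ bound the branching of the footprint. Weighted openTCC can be solved in time $2^{O(\beta\ell)}n^{O(\beta^2)}$ if the footprint has no $\Theta_\ell$ minor. Weighted closedTCC can be solved in time $(n+M)^{O(\beta)}$.*

We first solve an independent set problem, then reduce the conflicts on long lines to it, and finally combine the blocks.

### 6.1 Independent sets in band systems

Let $X$ be a linearly ordered set of $n$ vertices. A *band* consists of an interval $I$ of *sources*, an interval $J$ of *sinks*, and a set $F\subseteq I\times J$ of arcs without loops. The sinks are ordered by $\preceq$, which is the order of $X$ or its reverse. We require
$$(u',v'),(u'',v'')\in F,\quad u'\le u\le u'',\quad v''\preceq v\preceq v'\quad\Longrightarrow\quad(u,v)\in F.\tag{R}$$
This is a form of the strong ordering of bipartite permutation graphs [15]. A *band system* is a family of bands with pairwise disjoint source intervals and pairwise disjoint sink intervals. Its graph has one edge for each arc. Deleting vertices preserves a band system.

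**Theorem 7.** *A maximum-weight independent set in a system of $k$ bands can be found in time $n^{O(k)}$.*

*Proof.* **Passing to slack.** This step follows [4]. Consider the linear program that maximizes $w^{\mathsf T}x$ subject to $0\le x\le1$ and $x(u)+x(v)\le1$ for all arcs $(u,v)$. By Nemhauser and Trotter [14], we can compute a half-integral optimum, and some optimal independent set agrees with all its integral coordinates. Fix and delete these vertices. On the rest, the all-$\frac12$ vector is optimal. By duality, we obtain arc costs $c\ge0$ such that $w(v)$ is the total cost of the arcs at $v$. Renumber the remaining vertices consecutively.

For $x\in\mathbb Z^X$, the *slack* of an arc $(u,v)$ is $1-x(u)-x(v)$. Call $x$ *feasible* if all slacks are nonnegative. Its *cost* is the sum of the slacks weighted by $c$.

The weight of an independent set $S$ is the total arc cost minus the cost of $\mathbf 1_S$. Conversely, if $x$ is feasible, then $S=\{v:x(v)\ge1\}$ is independent, and $\mathbf 1_S$ has no larger slack than $x$ on any arc. It therefore suffices to find a feasible vector that costs no more than any independent set.

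**Steps and ports.** Add $O(k)$ bands without arcs, so that the source intervals partition $X$ and the sink intervals partition $X$. The common refinement has $O(k)$ intervals, called *cells*.

A *step* consists of a cell $Z$, a half-integer $p\in[\min Z-\frac12,\max Z+\frac12]$, and a sign $\sigma=\pm1$. It represents the function $v\mapsto\sigma[v>p]$. A multiset of steps is *balanced* if the signs in each cell sum to zero. Let $x$ be the sum of its functions. The steps of a cell then contribute zero outside that cell.

Each step has two *ports*. Each port belongs to a band and has a sign and a *region*, which is a set of arcs of that band.

- The first port is in the band whose source interval contains $Z$. It has sign $\sigma$ and region $\{(u,v):u>p\}$.
- The second is in the band whose sink interval contains $Z$. It has sign $\sigma$ and region $\{(u,v):v>p\}$. If that band reverses its sinks, it instead has sign $-\sigma$ and region $\{(u,v):v<p\}$.

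Each band also has two *terminal ports*: a negative one whose region contains all its arcs, and a positive one with empty region. For a balanced multiset and an arc $e=(u,v)$, summing over the ports $\pi$ of its band gives
$$\sum_\pi\operatorname{sign}(\pi)\,[e\in R(\pi)]=x(u)+x(v)-1,\tag{1}$$
where $R(\pi)$ is the region of $\pi$. In a reversed band this uses $-\sigma[v<p]=\sigma[v>p]-\sigma$ and balance.

A *link* pairs a positive port $\pi^+$ with a negative port $\pi^-$ of the same band such that $R(\pi^+)\subseteq R(\pi^-)$. Its cost is $c(R(\pi^-)\setminus R(\pi^+))$. A *wiring* is a balanced multiset of steps together with a partition of all ports into links.

By (1), the slack of $e$ is the number of links with $e\in R(\pi^-)\setminus R(\pi^+)$. Hence every wiring defines a feasible vector whose cost is the total cost of its links.

**Every independent set has a wiring.** Let $S$ be independent. For every $v\in S$, take in its cell a positive step at $v-\frac12$ and a negative step at $v+\frac12$. These at most $2n$ steps are balanced and sum to $\mathbf 1_S$.

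Fix a band. Each chosen source or sink has a positive port, whose region consists of the arcs at or after it, and a negative port, whose region consists of the arcs strictly after it. Merge the chosen sources and sinks into one sequence. Put source $u$ before sink $v$ exactly when there is no arc $(u',v')$ with $u'\le u$ and $v'\succeq v$. This rule is monotone in $u$ and $v$, so it is consistent with both orders.

For consecutive elements, link the negative port of the first to the positive port of the second. The required inclusion is clear for two sources or two sinks. For a source followed by a sink, it is the merging rule.

Suppose that a sink $v$ is followed by a source $u$. Then some arc $(u',v')$ has $u'\le u$ and $v'\succeq v$. If another arc $(u'',v'')$ had $u''\ge u$ and $v''\preceq v$, then (R) would give the arc $(u,v)$, which is impossible. This is the required inclusion.

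Finally, link the two remaining ports to the terminal ports. If the sequence is empty, link the terminal ports to each other.

**Finding a wiring.** Join the two ports of each step and the two ports of each link. A wiring then decomposes into cycles and paths between terminal ports. We generate these components one after another, one step at a time. It suffices to remember:

- which terminal ports have been used;
- the sum of the signs in each cell, restricted to $[-2n,2n]$;
- the last port of the current component and, for a cycle, its first port.

There are $n^{O(k)}$ states, and transitions have nonnegative costs. We compute a shortest path to the state in which all terminal ports are used, all sums are zero, and no component is open. It gives a wiring that costs no more than any wiring with at most $2n$ steps. ∎

### 6.2 From long lines to bands

A *line* is a path whose vertices all have degree two in $G$.

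**Lemma 8.** *Suppose that $G$ has no $\Theta_\ell$ minor. Consider $q$ disjoint lines with at least $\ell$ vertices each, whose ends have their other neighbors outside these lines. For every subset $X$ of their vertices, a maximum-weight temporally connected subset of $X$ can be found in time $n^{O(q^2)}$.*

*Proof.* Order each line from left to right. We split the pairs $(x,y)$ with $x\not\leadsto y$ into $q^2+q$ *relations*. There is one for each ordered pair of distinct lines. Each line also has a *forward* relation, for $x<y$, and a *backward* relation, for $x>y$. The *row* of a source is its set of sinks in the relation.

For each relation we define an interval of sources, its *core*, with three properties:

1. the rows outside the core form at most two families that are each nested by inclusion;
2. the rows inside the core satisfy (R);
3. the cores of different relations are disjoint.

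**Distinct lines.** Consider the relation from $P=(1,\dots,m)$ to $P'$. A *left move* at $h$ is a temporal path from $h$ to a vertex of $P'$ that $h+1$ does not reach. It must leave $P$ to the left. A *right move* at $g$ is a temporal path from $g+1$ to a vertex of $P'$ that $g$ does not reach. It must leave $P$ to the right.

> **Claim.** If $g\le h$, a right move at $g$ and a left move at $h$ are disjoint outside $P$, even if they end on different lines.

Suppose that they meet outside $P$. If the left move arrives no later, continue it along the right move. This walk passes through $g$, so $g$ reaches the end of the right move, a contradiction. Otherwise, continue the right move along the left move. This walk passes through $h+1$, again a contradiction.

Let $g$ be the first position of a right move, or $m$ if there is none. Let $h$ be the last position of a left move, or $0$ if there is none. The core is $\{x:g<x\le h\}$. The rows up to $g$ are nested, and so are the rows after $h$. This proves Property 1.

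Suppose that the core is nonempty. By the claim, the moves at $g$ and $h$ enter $P'$ at different ends. Choose $\preceq$ so that the right move enters at the first end. By the claim again, all left moves at positions at least $g$ enter at the last end, and all right moves at positions at most $h$ enter at the first end.

Take $u'\le u\le u''$ in the core and $v''\preceq v\preceq v'$, with $u'\not\leadsto v'$ and $u''\not\leadsto v''$. Suppose that a temporal path leads from $u$ to $v$.

If it starts to the left, it passes $u'$ and must avoid $v'$. It therefore enters $P'$ at the first end and passes $v''$. Since $u\leadsto v''$ and $u''\not\leadsto v''$, there is a left move to $v''$ at a position in $[u,u'')$. This move passes $u'$, enters at the last end, and passes $v'$. That contradicts $u'\not\leadsto v'$. A path starting to the right is handled symmetrically. This proves Property 2.

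**One line.** The vertices that reach $1$ within $P$ form a prefix $A$. Those that reach $m$ within $P$ form a suffix $B$. The forward core is $A\setminus B$, and the backward core is $B\setminus A$.

Vertices in $B$ have empty forward rows. Vertices outside $A\cup B$ cannot leave $P$, so their forward rows are suffixes and hence nested. For (R), take forward pairs $(u',v')$ and $(u'',v'')$ with $u'\le u\le u''<v''\le v\le v'$. A path from $u$ to $v$ either goes directly, passing $u''$ and then $v''$, or goes around, passing $u'$ and then $v'$. Both are impossible. The backward relation is symmetric.

**Disjointness.** The core of a relation from $P$ to another line lies in $A\cap B$, because its two defining moves pass through all its vertices. It is therefore disjoint from the forward and backward cores.

Suppose that the cores from $P$ to distinct lines $P'$ and $P''$ intersect. Let $U$ be the union of their two defining left moves, and let $U'$ be the union of their two defining right moves, both with $P$ removed. These sets are connected. By the claim, they are disjoint. Both meet $P'$ and $P''$, so none of the four moves traverses either line completely.

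Removing the final segments in $P'$ and $P''$ thus leaves two disjoint connected sets. Each of $P,P',P''$ has one end adjacent to the first set and the other end adjacent to the second. This gives a $\Theta_\ell$ minor, a contradiction. Property 3 follows.

**Guessing the nested parts.** Reversing time and arc directions gives a core of sinks for each relation, with the analogous properties. All pairs outside the products of source and sink cores lie in $O(q^2)$ nested families of rows or columns.

For each family of rows, guess a vertex of the optimum whose row is largest. Delete the vertices in its row and the sources of the family with strictly larger rows. If the optimum contains no source of the family, delete all its sources instead. Treat columns in the same way.

Every guess removes all conflicts in these families, and a correct guess preserves the optimum. The remaining conflicts form a system of $O(q^2)$ bands. Apply Theorem 7 to each of the $n^{O(q^2)}$ guesses. ∎

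### 6.3 Combining the blocks

*Proof of Theorem 6.* Treat each component of $G$ separately, and root it at a vertex. The *top* of a block is its vertex closest to the root. The *hubs* of a block are its top and its branch vertices, or both ends if the block is a bridge. A block has $O(\beta)$ hubs, and removing them leaves $O(\beta)$ lines.

For a block $K$ with top $v$, let $D(K)$ be the component of $G-v$ containing $K-v$. Let $D(v)$ consist of $v$ and the sets $D(K)$ of all blocks with top $v$. We build $D(v)$ from $\{v\}$ by adding these sets one at a time. Each set $D$ arising in this way has a *gate* $v$, through which all paths between $D$ and its complement pass.

**Open components.** For $Y\subseteq D$, let $\Gamma(Y)$ be the set of vertices outside $D$ that conflict with no vertex of $Y$. Choose a vertex of $Y$ whose earliest arrival at the gate is latest. If it reaches a vertex outside $D$, then all of $Y$ does. A symmetric statement holds for departures from the gate. Thus $\Gamma(Y)=\Gamma(Y')$ for some $Y'\subseteq Y$ of size at most two, and we can list the $O(n^2)$ possible sets $\Gamma_0$.

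For each $\Gamma_0$, store a heaviest temporally connected $Y\subseteq D$ with $\Gamma(Y)\supseteq\Gamma_0$. The part of any solution in $D$ can be replaced by a stored set without losing weight or creating conflicts. We can therefore combine two tables at a common gate by testing all pairs of entries.

For $D(K)$ and a given $\Gamma_0$, guess a stored subset of $D(u)$ for each hub $u$ other than the top. Also guess the chosen vertices on all lines with fewer than $\ell$ vertices. Discard the guess if these vertices conflict with each other or with $\Gamma_0$. From the remaining lines, delete every vertex that conflicts with a guessed vertex or with $\Gamma_0$, and apply Lemma 8. There are $2^{O(\beta\ell)}n^{O(\beta)}$ guesses. The table at the root contains an optimum.

**Closed components.** We store closed sets $Y$ with $v\in Y\subseteq D\cup\{v\}$, where $v$ is the gate. The *key* of $Y$ consists of the latest of the earliest arrival times at $v$ and the earliest of the latest departure times from $v$. Both are measured in $\mathcal G[Y]$.

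If a closed set contains $v$, its part in $D\cup\{v\}$ is closed. Replacing this part by a set with the same key preserves closedness and the keys at higher gates. We therefore keep one heaviest set for each of the $O((M+1)^2)$ keys. Tables at a common gate are again combined pairwise.

A closed set meets a block in a connected set. Such a set meets each line in an interval or in the complement of an interval, so there are $n^{O(\beta)}$ possibilities. Try each of them with all table entries for its hubs other than the top, and test the union directly. Closed unions containing the top fill the table of $D(K)$. The others are recorded as candidates. An optimum occurs either among these candidates or in the table at the root. ∎

## 7 Hardness for Unbounded Branching

**Theorem 9.** *Unless FPT = W[1], neither weighted openTCC nor weighted closedTCC is polynomial-time solvable on suns. Both are W[1]-hard parameterized by $\beta$ on footprints with a single cycle.*

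We reduce from Multicolored Clique, which is W[1]-hard in the number $k$ of colors [9]. In this section, each color class is identified with $[n]$. The reduction takes time $f(k)\,n^{O(1)}$ for a computable function $f$.

### 7.1 Networks on an annulus

A *network* has variables with finite ordered domains, and *links* between pairs of variables. Each link carries an integer cost function. A *positive* link has a submodular cost, meaning
$$g(s,t)+g(s',t')\le g(s,t')+g(s',t)\qquad\text{for }s<s',\ t<t'.$$
A *negative* link satisfies the opposite inequality. Reversing a domain changes the signs of all links at that variable. We *tie* two values by the positive cost $Q|s-t|$, where $Q$ exceeds the range of all other costs combined.

For now, every domain is $[n]$ or lexicographically ordered $[n]^2$. We write $\bar y$ for the first coordinate of $y$. The end of a link at $y$ is *full* if the cost depends on more than $\bar y$. A network is *annular* if it has a drawing without crossings in an annulus such that:

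1. a cycle has an odd number of negative links exactly when it surrounds the hole;
2. every variable has degree at most four, and no link has two full ends;
3. every variable has at most two full ends, and these are opposite if it has degree four.

A network *represents* $H:[n]^j\to\mathbb Z$ if it has $j$ designated variables such that fixing their first coordinates to $c$ makes the minimum total cost equal to $H(c)$.

A *spiral grid* has variables $y_1,\dots,y_L$, positive *horizontal* links $y_iy_{i+1}$, and negative *vertical* links $y_iy_{i+C}$. Draw $y_i$ at angle $2\pi i/C$, with radius increasing in $i$. Condition 1 holds because the winding number of a cycle equals, up to sign, its net number of vertical links.

**Lemma 10.** *Every annular network can be turned into a spiral grid that represents the same function and whose vertical links have no full ends. The size of the grid is a computable function of the number of variables.*

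*Proof.* Straighten the drawing near each variable so that its links leave in distinct horizontal and vertical directions, with the full ends horizontal. Conditions 2 and 3 allow this. Approximating the drawing in a sufficiently fine spiral grid gives a subdivision of the network that preserves the winding numbers of cycles. Such a subdivision can be found by exhaustive search.

On each subdivided link, use tied copies of the first coordinate of an end that is not full. Put the original cost on the grid edge at the other end. Unused grid variables have domain $[n]$, and unused links have cost zero.

The resulting signs and the grid signs agree on the product around every cycle of the subdivision. Two such signings differ by switching the signs at a set of vertices [16]. Reversing the corresponding domains therefore gives the grid signs. ∎

**Lemma 11 (Adding a variable).** *Suppose that an annular network represents $H(c_1,\dots,c_j)$. For arbitrary integer functions $h_1,\dots,h_j$, we can construct an annular network representing*
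$$H(c_1,\dots,c_j)+\sum_{s=1}^jh_s(c_s,c).$$

*Proof.* Apply Lemma 10. Let $g_i(\bar y_i,\bar y_{i+C})$ be the vertical costs, with $g_i=0$ when undefined. Put $\eta_i=h_s$ if $y_i$ is the $s$-th designated variable, and $\eta_i=0$ otherwise.

Add variables $z_i=(\gamma_i,u_i)\in[n]^2$ for $1-C\le i\le L$. Replace the vertical links by the following links, whenever both ends exist.

| Link | Sign | Cost |
|---|---|---|
| $y_iz_i$ | positive | $P\lvert\bar y_i-u_i\rvert+\eta_i(\bar y_i,\gamma_i)-A\gamma_i\bar y_i$ |
| $z_iy_{i+C}$ | negative | $g_i(u_i,\bar y_{i+C})+A\gamma_i\bar y_{i+C}$ |
| $z_iz_{i+1}$ | positive | $Q\lvert\gamma_i-\gamma_{i+1}\rvert$ |

Choose $P$ larger than the range of every $g_i$. Next choose $A$ larger than four times the absolute value of the remaining part of each cost in the first two rows. Finally, choose $Q$ large enough to tie the $\gamma_i$.

The first two costs have the stated signs. For fixed $\gamma_i$, this follows from the signs of $|\bar y_i-u_i|$ and $g_i$. When both $\gamma_i$ and the other first coordinate change, the term containing $A$ dominates. When the other first coordinate is fixed, the defining inequality is an equality.

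Draw $z_i$ between $y_i$ and $y_{i+C}$. The links $z_iz_{i+1}$ form a second spiral between the turns of the first, and Condition 1 holds as before. The only new full ends are at $z_i$, on its two opposite links to $y_i$ and $y_{i+C}$. Hence the network is annular.

Designate $z_1$, and fix the first coordinates of all designated variables. In an optimal assignment, every $\gamma_i$ equals $c$. Each $y_i$ then receives the terms $-Ac\bar y_i$ and $+Ac\bar y_i$, which cancel. The choice of $P$ forces $u_i=\bar y_i$ for $1\le i\le L$. What remains is the old cost plus the functions $h_s$. ∎

Start with one variable and apply Lemma 11 a total of $k-1$ times. Each time, let $h_s$ indicate that the two selected vertices are non-adjacent. A final application of Lemma 10 gives a spiral grid whose minimum cost is zero exactly when a multicolored clique exists.

The number of variables depends only on $k$, and all domains have size at most $D=n^2$. Each round multiplies the costs by at most a polynomial in $n$ and the grid size. Their bit length is therefore at most $f(k)\log n$.

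### 7.2 From networks to suns

**Making all links negative.** Replace each horizontal link $y_iy_{i+1}$ by a reversed copy of $y_i$ that is tied to $y_i$ and carries the old cost to $y_{i+1}$. Both new links are negative. Put $y_i$ at position $2i$, and this copy at position $2(i+C)+1$.

Every link now joins a position $p$ to $p+2C$, or an even position $p$ to $p+2C\pm1$. Pad with one-valued variables and zero links, so that every original variable and every copy has links to positions $2C$ before and after it. Direct each link from its smaller position, the *tail*, to its larger position, the *head*. A smaller tail never has a larger head. Renumber the positions as $1,\dots,N$, and identify each domain with an initial segment of $[D]$.

**Items.** An *item* $(p,d,q,r)$ consists of a link $(p,q)$ and values $d,r$ in the domains at $p,q$. An assignment $s$ *satisfies* it if $s_p\le d$ and $s_q\ge r$.

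For a negative link with cost $g$, the function $-g$ equals
$$\sum_{d,r}w_{d,r}[s_p\le d][s_q\ge r]$$
plus functions of a single variable, where
$$w_{d,r}=g(d+1,r)+g(d,r-1)-g(d,r)-g(d+1,r-1)\ge0.$$
The sum ranges over the values for which this expression is defined.

Up to a constant, any function of $s_p$ is a nonnegative combination of indicators $[s_p\le d]$ and $[s_p\ge r]$. These are items on an outgoing or incoming link whose other condition is trivial. We thus obtain nonnegative item weights such that the satisfied weight is a known constant minus the cost.

Say that $(p,d,q,r)$ *excludes* $(p',d',q',r')$ if $p'=q$ and $d'<r$. A set of items can be satisfied simultaneously exactly when none excludes another: give each variable the largest lower bound that the set imposes on it.

**Construction.** Sort the items by tail, breaking ties by head. Their heads are then sorted too. From left to right, the cycle consists of vertices $\delta_1,\dots,\delta_N$ followed by *zones* $Z_1,\dots,Z_N$. The last vertex of $Z_N$ is adjacent to $\delta_1$.

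Zone $Z_q$ has one *station* for each item with head $q$, in sorted order, followed by vertices $\pi_{q,D},\dots,\pi_{q,1}$. Each item is a leaf at its station. The schedule has three phases.

1. For each $q$ and for $r=1,\dots,D$, schedule the arcs from the items $(\cdot,\cdot,q,r)$ to their stations. Then run a trip to the right from the first vertex of $Z_q$ to $\pi_{q,r}$.
2. For $q=1,\dots,N$, run a trip to the left from the last vertex of $Z_q$ to $\delta_q$. Afterwards, for $q=1,\dots,N$, run a trip to the left from $\delta_q$ around the cycle to the leftmost station with tail greater than $q$, if there is one.
3. For $q=N,\dots,1$ and $r=1,\dots,D$, run a trip to the right from $\pi_{q,r}$ to the rightmost station with tail at most $q$, if that station lies to the right. Then schedule the arcs from the stations to the items $(q,r,\cdot,\cdot)$.

**Lemma 12.** *An item $x$ fails to reach another item $y$ exactly when $x$ excludes $y$.*

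*Proof.* Write $x=(p,d,q,r)$ and $y=(p',d',q',r')$.

Suppose that $x$ does not exclude $y$. If the station of $y$ lies in $Z_q$ or to its left, $x$ reaches it in Phase 1 or 2. If $p'>q$, it reaches the station by going around the cycle in Phase 2. Otherwise, it goes to $\pi_{q,r}$ in Phase 1 and takes trip $(q,r)$ in Phase 3. Since $p'<q$ or $d'\ge r$, this trip precedes the arc into $y$.

Now suppose that $p'=q$ and $d'<r$. The station of $y$ lies to the right of $Z_q$. A rightward path must use the arc leaving $\pi_{q,r}$. In Phase 1, this arc occurs only before $x$ leaves its leaf. In Phase 3, it occurs only after the arc into $y$.

A leftward path must enter $\delta_N$ in the first half of Phase 2. There it can use only trips of index at least $q$, so it gets no further than $\delta_q$. It must leave $\delta_q$ on a trip of the second half with index at least $q$. This trip and all later ones stop to the right of the station of $y$. ∎

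*Proof of Theorem 9.* Give the cycle vertices weight zero. If a cycle edge has no label yet, give it one before all others. Apply Lemma 1, leaving the leaf edges undivided, and then Lemma 2 with $T$ the set of items.

The footprint is a sun of size $f(k)n^{O(1)}$. By Lemma 12, the optimum of either problem is the maximum weight of simultaneously satisfiable items. A polynomial-time algorithm would therefore put Multicolored Clique in FPT.

Lemma 12 remains valid if all items of the same link share a station. The number of branch vertices then depends only on $k$, which proves the second statement. ∎

## 8 The Dichotomies

*Proof of Result 3.* If $\mathcal C$ contains every theta graph, apply Theorem 3. Otherwise, some $\Theta_\ell$ is not a topological minor of any member. Since $\Theta_\ell$ has maximum degree three, it is not a minor of any member either. Theorem 6 applies.

The subdivisions of a fixed cactus have bounded branching and no $\Theta_1$ minor. If $H$ is not a cactus, perform the construction of Theorem 3 on a subdivision of a theta subgraph of $H$. Place the inner vertices of this subgraph at subdivision vertices from Lemma 1. Subdivide every other edge of $H$ into three edges, and give the middle one the earliest of their labels. No temporal path crosses such an edge. Counting the additional vertices among the non-terminals preserves the reduction. ∎

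*Proof of Result 5.* The algorithms follow from Theorem 6. If $\mathcal C$ contains a non-cactus, it contains every theta graph, so openTCC is NP-hard by Theorem 3.

Suppose that cycles in members of $\mathcal C$ have arbitrarily many branch vertices. Each such vertex has an edge off the cycle. Subdivide these edges twice and keep one leaf at each branch vertex. It follows that $\mathcal C$ contains every sun, and Theorem 9 applies to both problems. This covers all classes of cacti with unbounded branching and completes the proof for openTCC.

If two vertices in members of $\mathcal C$ can be joined by arbitrarily many internally disjoint paths, then $\mathcal C$ contains all subdivisions of all $K_{2,t}$. In that case closedTCC is NP-hard by Lemma 5.

It remains to show that the branching is bounded when both quantities are less than some $t$. Take a block with at least two branch vertices and suppress all its other vertices. The resulting multigraph $K$ has no cut vertex, and its cycles have length less than $t$. A 2-connected graph of bounded circumference has paths of bounded length [7], so the same holds for $K$.

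Every edge of $K$ has multiplicity less than $t$. For a vertex $v$, a spanning tree of $K-v$ has bounded height. If $v$ had sufficiently many neighbors, some vertex $u$ of this tree would have $t$ branches that each contain a neighbor of $v$. This would give $t$ internally disjoint $u$–$v$ paths. Thus $K$ has bounded degree and hence bounded size. The block has at most $2|E(K)|$ edges incident with branch vertices. Blocks with at most one branch vertex have at most two such edges. ∎
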